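# Nonuniversality survives the thick-wire limit of random-hopping wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** The band-center conductance distribution of a weakly disordered lattice wire with independent complex random bonds is derived in the limit of many channels $N$. It is that of the two-parameter scaling equation of Brouwer, Mudry, and Furusaki. The second parameter $\eta$, previously unknown for a generic lattice, is obtained in closed form. It is not of order unity, but proportional to $N$. Thick chiral wires are therefore not universal, contrary to earlier expectations. For the square lattice, $\eta/N$ is a ratio of elliptic integrals and can take any value between 0 and 1. No isotropy or equivalence of the channels is assumed.

---

The scaling theory of localization owes much of its predictive power to the thick-wire limit. When the number of channels $N$ is large and the length $L$ is measured in the appropriate unit, the conductance distribution is expected to depend on the symmetry class only. For potential disorder, it follows from the equation of Dorokhov, Mello, Pereyra, and Kumar (DMPK) [1].

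A chiral version of that equation, for random hopping at the band center, was found in Ref. [2]. Brouwer, Mudry, and Furusaki [3] then showed that the geometry of the transfer matrix group allows a second parameter $\eta$. Without time-reversal symmetry, their equation is

$$
\frac{\partial \mathcal P}{\partial L}=D\sum_{j,k=1}^N\frac{\partial}{\partial x_j}\Big(\delta_{jk}-\frac{1-\eta}{N}\Big)J\frac{\partial}{\partial x_k}J^{-1}\mathcal P,\qquad J=\prod_{j<k}\sinh^2(x_j-x_k). \tag{1}
$$

All $x_j$ vanish at $L=0$, and the conductance is $g=\sum_j\cosh^{-2}x_j$. We write $s=2DL$. For $\eta\ge1$, the solution is that for $\eta=1$, with all $x_j$ shifted by a common independent Gaussian variable of variance $(\eta-1)s/N$.

The calculation of $\eta$ for a generic lattice was left open in Ref. [3]. On numerical grounds $\eta$ was taken to be of order unity, so that at large $N$ the universal results of Ref. [4] would be recovered. Altland and Merkt [5] related $\eta$ to the Gade term of the sigma model, and likewise found it inessential for many channels. An equation of the form (1) with $\eta=N+1$ has since appeared for monitored fermions, but with Haar-random mixing of the channels imposed at every step [6]. For potential disorder, a rigorous route from a lattice to the DMPK equation is known when the transverse hopping is small, so that all channel velocities coincide [7]. A DMPK-type limit has also been obtained for Gaussian band matrices [8].

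Here we derive the thick-wire limit for a local random-hopping model with unequal channel velocities, and compute $\eta$. We find that the common shift of the $x_j$ does not disappear as $N\to\infty$.

We consider the Schrödinger equation $t_n\psi_{n+1}+t_{n-1}^\dagger\psi_{n-1}=0$ on a tube of $N$ chains, with

$$
t_n=\sum_j\big(h_j+w\,\sigma_j\zeta_{n,j}\big)\Pi^j,\qquad \sum_j\sigma_j^2=1. \tag{2}
$$

The sum is finite, and $\Pi$ is the cyclic shift around the tube. Its eigenvalues are $e^{iq_k}$, with $q_k=(2\pi k+\Phi)/N$ and $\Phi$ an enclosed flux. For $1\le n\le L$, with $L$ even, the $\zeta_{n,j}$ are diagonal matrices with independent, identically distributed, bounded entries. These satisfy $E\zeta=E\zeta^2=0$ and $E|\zeta|^2=1$. In the leads, $\zeta=0$.

Write $h(q)=\sum_jh_je^{ijq}=v(q)e^{i\vartheta(q)}$. We assume that $v(q)>0$, and that the first Fourier coefficient of $\vartheta'(q)$ is nonzero. For each $N$ we exclude finitely many resonant values of $\Phi$, specified below. Let $\langle\cdots\rangle_q$ be the average over $q\in[0,2\pi]$, and define

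$$
s=\frac{w^2L}{2N}\frac{\langle1/v\rangle_q}{\langle v\rangle_q},\qquad
\alpha=\frac{\sum_j\sigma_j^2\,\big|\langle e^{ijq-i\vartheta}\rangle_q\big|^2}{\langle v\rangle_q\,\langle1/v\rangle_q}. \tag{3}
$$

Our main result is the following.

*Fix $s>0$. Let $w\to0$, and then $N\to\infty$ with fixed parity. The conductance and the points $x_j$ in any bounded interval converge jointly in distribution, and all moments of $g$ converge. The limit is the same as for the solution of Eq. (1) at the same $s$, with*

$$
\eta=1+\alpha N. \tag{4}
$$

The derivation has seven steps. We identify diagonal matrices with vectors and write $\mathbf 1=(1,\dots,1)$. Error terms $O(\cdot)$ for vectors are meant entry by entry, and constants $c,C>0$ do not depend on $N$. We use

$$
a_k=\frac1{v(q_k)},\qquad Q_{kl}=\frac{a_ka_l}{N},\qquad \gamma=Q\mathbf 1,\qquad K=\gamma-Q,\qquad \nu_k=\frac1{\gamma_k}.
$$

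We also use Doeblin's bound. If the columns of a matrix sum to zero and its off-diagonal entries exceed $c/N$, its flow contracts zero-sum vectors in $\ell^1$ at rate $c$. The transposed flow drives every vector to a constant in $\ell^\infty$ at the same rate.

**1.** We first take $w\to0$ at fixed $N$ and fixed $t=w^2L$, as in Ref. [7]. In the eigenbasis of $\Pi$, the substitution $\psi_n\to e^{in\vartheta}v^{1/2}\psi_n$ preserves the current and replaces $t_n$ by $1+w\mathcal V_n$, where

$$
(\mathcal V_n)_{kl}=\sqrt{a_ka_l}\;e^{in(\vartheta_k-\vartheta_l)-i\vartheta_l}\sum_j\sigma_j\,\hat\zeta_{n,j}(k-l)\,e^{ijq_l}.
$$

The Fourier components $\hat\zeta$ are uncorrelated and have variance $1/N$. The $e^{x_j}$ are the singular values of $m=\prod_n(1+w\mathcal V_{2n})^{-1}(1+w\mathcal V_{2n-1}^\dagger)$, with later factors on the left [3].

Two distinct off-diagonal elements of $\mathcal V_n$ are correlated only if they have the same momentum transfer. This correlation averages out in the sum over $n$ unless

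$$
\vartheta(q+p+p')-\vartheta(q+p)-\vartheta(q+p')+\vartheta(q)\in\pi\mathbb Z
$$

for some $q=q_l$ and some multiples $p,p'\not\equiv0$ of $2\pi/N$. By our assumption on $\vartheta'$, the left side is a nonconstant analytic function of $q$. Hence only finitely many $\Phi\in[0,2\pi)$ are resonant. These are the values we exclude.

The terms of order $w^2$ in each factor of $m$ have zero mean. The central limit theorem, and the convergence of linear stochastic equations with $L^2$-bounded martingale drivers [9], give the Itô equation

$$
dm=(dW+d\Lambda+i\,d\Lambda')\,m,\qquad
\Lambda_k=\frac1{\sqrt N}\sum_j\sigma_j\,\mathrm{Re}\,\frac{Z_j(t)\,e^{ijq_k}}{h(q_k)}. \tag{5}
$$

Here $W$ has zero diagonal and independent circular complex Brownian entries, with $E|dW_{kl}|^2=Q_{kl}\,dt$. The real diagonal processes $\Lambda,\Lambda'$ are independent of $W$. The $Z_j$ are independent circular Brownian motions with $E|Z_j|^2=t$.

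Since $(d\Lambda+i\,d\Lambda')^2=0$, the diagonal noise acts by ordinary exponentials. The factor $e^{i\Lambda'}$ can be dropped, because diagonal phases change neither the law of $W$ nor the singular values. From now on $t\le TN$, with $T$ fixed.

**2.** Next we separate the common shift from $\Lambda$. The construction is a form of the method of characteristics [10]. Extend $\Lambda$ to all real $t$, and put

$$
\bar\Lambda=\frac{\nu\cdot\Lambda}{\nu\cdot\mathbf 1},\qquad \Lambda^\perp=\Lambda-\bar\Lambda\mathbf 1 .
$$

The matrix $\gamma K$ is self-adjoint for the scalar product with weights $\nu_k$. Its kernel consists of the constants, and the rest of its spectrum lies in $[c,C]$. With $\Omega=(\gamma K)^{1/2}$, define $F$, $u^\circ$, and $\theta=(F+u^\circ)/2$ by

$$
F=2\bar\Lambda\mathbf 1+\int\mathrm{sgn}(t-t')\,e^{-\Omega|t-t'|}d\Lambda^\perp(t'),\qquad
\gamma u^\circ=-\Omega\int e^{-\Omega|t-t'|}d\Lambda^\perp(t').
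$$

Differentiation gives $dF=2\,d\Lambda+\gamma u^\circ dt$ and $\dot u^\circ=KF$. Therefore

$$
d(\Lambda-\theta)=\mu\,dt,\qquad \mu=-\tfrac12Qu^\circ-K\theta,\qquad \dot u^\circ=-2\mu-\gamma u^\circ,\qquad \mathbf 1\cdot u^\circ=0. \tag{6}
$$

If $\varphi$ is bounded and $\nu\cdot\varphi=0$, then $\varphi(t)=e^{-\Omega t}\varphi$ decays exponentially in the normalized $\ell^2$ norm. So does every entry of $Q\varphi(t)$. The scalar equations $\ddot\varphi_k=\gamma_k^2\varphi_k-\gamma_k(Q\varphi)_k$ then give $\|\varphi(t)\|_\infty+\|\dot\varphi(t)\|_\infty\le Ce^{-ct}$.

Thus $u_k^\circ$ and $\theta_k-\bar\Lambda$ are stationary Gaussian processes with variance $O(1/N)$ and increments of variance $O(|t-t'|/N)$. Except with probability smaller than any power of $1/N$, they are bounded for $t\le TN$ by

$$
\delta=N^{-2/5}.
$$

We condition on such a path $\Lambda$. All estimates below are uniform in this path.

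The matrix $\tilde m=e^{-\theta(t)}\,m\,e^{\theta(0)-\mathrm{artanh}\,u^\circ(0)}$ obeys $d\tilde m=(d\tilde W+\mu\,dt)\tilde m$. Its noise has the variance profile

$$
S_{kl}=Q_{kl}\,e^{2(\theta_l-\theta_k)}\quad(k\ne l),\qquad S_{kk}=0.
$$

Its logarithmic singular values are $x_j-\bar\Lambda+O(\delta)$. In steps 3–7, $x_j$ and $g$ refer to $\tilde m$. We shall show that they have the same limit as Eq. (1) with $\eta=1$.

**3.** For real $y$, introduce

$$
r=\frac{e^{2y}-\tilde m\tilde m^\dagger}{e^{2y}+\tilde m\tilde m^\dagger},\qquad X=\partial_yr=1-r^2,\qquad R_{kl}=|r_{kl}|^2.
$$

Let $u$ and $\tau$ be the diagonals of $r$ and $X$, so that $R\mathbf 1=\mathbf 1-\tau$. Put

$$
V(y)=\mathrm{Tr}\,r=\sum_j\tanh(y-x_j),\qquad g(y)=\mathrm{Tr}\,X=\partial_yV .
$$

An omitted argument means $y=0$. Note that $e^{-2|y|}X\le X(y)\le e^{2|y|}X$. Itô's formula gives

$$
dr=\big[B-2\mu+rBr-\{\Gamma,r\}\big]dt-\tfrac12\big[(1+r)\,d\tilde W\,(1-r)+\text{h.c.}\big], \tag{7}
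$$

with the diagonal matrices

$$
B=\tfrac14\big[S^T(\mathbf 1+u)-S(\mathbf 1-u)\big]+\mu,\qquad \Gamma=\tfrac14\big[S^T(\mathbf 1+u)+S(\mathbf 1-u)\big].
$$

The diagonal and the trace of Eq. (7) are

$$
du=\big[(1+R)B-2\mu-2\Gamma u\big]dt+dM,\qquad dV=-\tau\cdot B\,dt-\mathrm{Re}\,\mathrm{Tr}(X\,d\tilde W). \tag{8}
$$

Since $S_{kl}\le C/N$, the quadratic variation of $\varphi\cdot M$ grows at a rate at most $C\|\varphi\|_2^2/N$. For $V$ and $g$ the rate is at most $Cg/N$.

At $y=0$, let $\tilde u=u-u^\circ$, which vanishes at $t=0$. Let $T_N$ be the first time at which $\|\tilde u\|_\infty=\delta$. Expanding $S$ in $\theta_l-\theta_k$ and using Eq. (6), we find for $t<T_N$ that $\Gamma=\gamma/2+O(\delta^2)$ and

$$
B=\tfrac12Q\tilde u+O(\delta^3),\qquad
d\tilde u=\big[\mathcal L\tilde u+O(\delta^3)\big]dt+dM,\qquad \mathcal L=\tfrac12(1+R)Q-\gamma. \tag{9}
$$

The purpose of step 2 was to make this equation homogeneous, up to errors $\delta^3=N^{-6/5}\ll1/N$. The matrix $\mathcal L$ has off-diagonal entries at least $c/N$ and column sums $-\tfrac12Q\tau\le0$. Its flow is thus a contraction in $\ell^1$.

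**4.** We now bound $V$ and $g$. Let $E'$ denote the average restricted to $t<T_N$.

Let the probability vector $\rho$ solve $\dot\rho=\hat{\mathcal L}\rho$ with $\rho(0)=\mathbf 1/N$, where $\hat{\mathcal L}z=\mathcal Lz+\frac12(\tau\cdot Qz)\rho$. Doeblin's bound applies to $\hat{\mathcal L}$ for every realization. The zero-sum vector $z=\tilde u-V\rho$ obeys

$$
dz=(\hat{\mathcal L}z+e)\,dt+dM^\perp,\qquad dM^\perp=dM-\rho\,(\mathbf 1\cdot dM),\qquad \|e\|_1\le C.
$$

Let $z_1$ solve $dz_1=-Kz_1dt+dM^\perp$, with $z_1(0)=0$. Its propagator is deterministic, so Doeblin's bound for $-K$ and Burkholder's inequality bound all moments of $\varphi\cdot z_1$, for deterministic bounded $\varphi$. The difference $z-z_1$ obeys an ordinary differential equation with generator $\hat{\mathcal L}$. Its source $e+(\hat{\mathcal L}+K)z_1$ has zero sum and $\ell^1$ norm at most $C(1+|a\cdot z_1|)$. Hence

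$$
E'|\varphi\cdot z|^p\le C_p\|\varphi\|_\infty^p\qquad\text{for all }p. \tag{10}
$$

Put $\Xi=1+|a\cdot z|$ and $A=a\cdot\tilde u=(a\cdot\rho)V+O(\Xi)$. By Eqs. (8) and (9), the drift of $V$ is

$$
-(a\cdot\tau)\big[(a\cdot\rho)V+O(\Xi)\big]/2N .
$$

The drift of $g$ is $-\partial_y\tau\cdot B-\frac12\tau\cdot S\tau$. We have $|\partial_y\tau_k|\le2\tau_k$ and $c(g^2-g)\le N\tau\cdot S\tau\le Cg^2$. This drift therefore lies between $-Cg(g+|V|+\Xi)/N$ and $g(-cg+C|V|+C\Xi)/N$.

Consider $Z=(1+V^p)/U$, with $p$ even and $U=g+\sqrt{1+V^2}$. Itô's formula and Young's inequality bound the drift of $Z$ by

$$
\frac{g}{NU}\big[-(cp-C)V^p+C_p\Xi^p\big],
$$

where $c$ and $C$ do not depend on $p$. For large $p$ this is at most $C_p\Xi^p/N$. Since $Z(0)\le2/N$,

$$
E'\,\frac{1+V^p}{g+\sqrt{1+V^2}}\le C_p\,\frac{1+t}{N}. \tag{11}
$$

The Cauchy–Schwarz inequality now gives $E'V^2\le C(1+E'g)^{1/2}$. Inserted in

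$$
N\,\partial_tE'g\le-c\,(E'g)^2+C\,E'V^2+C,
$$

this gives $E'g\le CN/(1+t)$. A second use of Eq. (11) and Cauchy–Schwarz then bounds all moments of $V$. Finally, $N\partial_tE'g^p\le-c\,E'g^{p+1}+C_p$. We obtain

$$
E'|V|^p+E'|A|^p\le C_p,\qquad E'g^p\le C_p\big[N/(1+t)\big]^p. \tag{12}
$$

It remains to remove the restriction $t<T_N$. By Eq. (9),

$$
\tilde u_k(t)=\int_0^te^{-\gamma_k(t-t')}\big[O(|A|/N+\delta^3)\,dt'+dM_k\big].
$$

The first part is at most $CN^{-1}(\int_0^t|A|^p)^{1/p}+C\delta^3$, and is controlled by Eq. (12). The martingale $M_k$ has quadratic variation rate $O(1/N)\ll\delta^2$, and is controlled by the exponential martingale inequality. Thus $T_N\le TN$ has probability smaller than any power of $1/N$. All our observables are polynomially bounded, so this event can be ignored.

Below, $\mathcal O(b_N)$ denotes a random variable whose ratio to $b_N$ has all moments bounded. This is meant uniformly for $\epsilon N\le t\le TN$ and bounded $y$, for any fixed $\epsilon>0$. In particular, $V(y)$, $g(y)$, and $A$ are $\mathcal O(1)$.

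**5.** The angular variables can now be averaged. At $y=0$, the vectors $B$, $\mu$, and $u$ are $O(\delta)$, and Eq. (7) gives

$$
dR=\big[\tfrac12(1+R)Q(1+R)-\gamma R-R\gamma\big]dt+\mathcal E\,dt+d\mathcal M. \tag{13}
$$

The absolute row sums of $\mathcal E$ are $O(\delta)$, by Cauchy–Schwarz and $\|r\|\le1$. For deterministic bounded $\varphi$, each entry of $\mathcal M\varphi$ has quadratic variation rate $O(1/N)$.

The bracket in Eq. (13) is the Riccati flow of radiative transfer [11]. It preserves the compact convex set of symmetric stochastic matrices, so it has a fixed point $R_*$ there. Let $\mathcal L_*=\frac12(1+R_*)Q-\gamma$, to which Doeblin's bound applies. Define

$$
\rho_*=\frac{(1+R_*)\nu}{2\,\nu\cdot\mathbf 1},\qquad a_*=a\cdot\rho_*.
$$

Apply the fixed-point equation to $\nu$, using $\gamma\nu=\mathbf 1=R_*\mathbf 1$. This gives $(1+R_*)Q(1+R_*)\nu=2\gamma(1+R_*)\nu$, from which

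$$
\mathcal L_*\rho_*=0,\qquad a_*^2=\frac{N}{\nu\cdot\mathbf 1}\;\longrightarrow\;\frac{\langle1/v\rangle_q}{\langle v\rangle_q},\qquad \mathcal L_*^T\nu=\frac{a}{a_*}-\mathbf 1. \tag{14}
$$

The second identity is the analogue of the Hopf–Bronstein relation [11]. It spares us from solving for $R_*$.

The difference $\mathcal D=R-R_*$ has the drift $\mathcal L\mathcal D+\mathcal D\mathcal L_*^T+\mathcal E$. On the interval $t-\ln^2N\le t'\le t$, apply $\mathcal D$ to $\varphi(t')=e^{(t-t')\mathcal L_*^T}a$. The vector $\mathcal D\varphi$ evolves with $\mathcal L$, up to a drift $O(\delta)$ and a martingale of $\ell^1$ norm $\mathcal O(N^{1/2}\ln N)$. At the initial time $\varphi$ is constant up to $O(e^{-c\ln^2N})$, and $\mathcal D\mathbf 1=-\tau$. Subtracting the martingale and using the $\ell^1$ contraction, we find $\|\mathcal Da\|_1=\mathcal O(N^{2/3})$. Since $Q$ has rank one,

$$
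\|(\mathcal L-\mathcal L_*)z\|_1\le\mathcal O(N^{-1/3})\,|a\cdot z|\qquad\text{for all }z. \tag{15}
$$

We draw two consequences. First, differentiate the equation for $u(y)$ with respect to $y$. We have

$$
\partial_yB=\tfrac14(S+S^T)\tau,\qquad \partial_y\Gamma=O(\delta g/N),\qquad \Gamma=\gamma/2+O(\delta),
$$

as well as $\|B\|_\infty=\mathcal O(1/N)$ and $\sum_{kl}|\partial_yR_{kl}|\le C\sqrt{Ng}$. With Eq. (15), the drift of $\tau(y)$ is therefore $\mathcal L_*\tau(y)$, up to $\mathcal O(N^{-1/3})$ in $\ell^1$. The noise in $\varphi\cdot\tau(y)$ has quadratic variation rate $\mathcal O(1/N)$.

Test against $e^{(t-t')\mathcal L_*^T}[\varphi-(\varphi\cdot\rho_*)\mathbf 1]$, which decays exponentially in $t-t'$. For deterministic bounded $\varphi$ we get

$$
\varphi\cdot\tau(y)=(\varphi\cdot\rho_*)\,g(y)+\mathcal O(N^{-1/3}). \tag{16}
$$

Since $\rho_*=O(1/N)$, unit vectors $\varphi$ and a union bound also give $\|\tau(y)\|_\infty=\mathcal O(N^{-1/4})$.

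Second, consider $Y_{kl}=|X_{kl}|^2$ at $y=0$. The $y$ derivative of Eq. (7) shows that $X$ has the drift $-\frac12\{\gamma,X\}$, up to $\mathcal O(\delta)$ in Hilbert–Schmidt norm. Its noise is

$$
-\tfrac12\big[X\,d\tilde W(1-r)-(1+r)\,d\tilde W\,X+\text{h.c.}\big].
$$

In the Itô term for $Y$, the squares contribute $\frac12[(1+R)QY+YQ(1+R)]$. Replacing $S$ by $Q$, here and in the mixed products, costs $O(\delta g)$ in entrywise $\ell^1$ norm. The mixed products are then multiples of $N^{-1}[Xa(1+r)]_{kk}[Xa(1-r)]_{ll}$ and of its transpose. Their entrywise $\ell^1$ norm is $O(g^2/N)$, because $X$ has trace norm $g$.

Hence $Y$ has the drift $\mathcal LY+Y\mathcal L^T$, up to $\mathcal O(\delta)$ in that norm. The noise in $\varphi\cdot Y\varphi$ has rate $\mathcal O(1/N)$. Use Eq. (15), and test on both sides against $e^{(t-t')\mathcal L_*^T}b$, with $b=a-a_*\mathbf 1$. This gives $\mathrm{Tr}(bXbX)=b\cdot Yb=\mathcal O(N^{-1/3})$. Since $X(y)\le CX$, the triangle inequality for $\|X(y')^{1/2}aX(y)^{1/2}\|_{\rm HS}$ yields

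$$
\mathrm{Tr}\big[aX(y)\,aX(y')\big]=a_*^2\,\mathrm{Tr}\big[X(y)X(y')\big]+\mathcal O(N^{-1/6}). \tag{17}
$$

**6.** We can now close the equation for $V(y)$. Insert Eqs. (9) and (16) into Eq. (8), using $B(y)=B+\int_0^y\partial_yB$. The missing diagonal of $S$ is negligible by the bound on $\|\tau\|_\infty$. The drift of $V(y)$ is

$$
-\frac{a_*^2}{2N}\,g(y)\Big[V(y)+\frac{A-a_*V}{a_*}\Big]+\mathcal O(N^{-6/5}).
$$

The second term in the bracket averages out. Indeed, by Eqs. (9), (10), (14), and (15), the quantity $H=a_*\,\nu\cdot\tilde u$ is $\mathcal O(1)$ and obeys

$$
dH=\big[A-a_*V+\mathcal O(N^{-1/5})\big]dt+dM_H,
$$

where $M_H$ has bounded quadratic variation rate. The drift and quadratic variation rate of $g(y)$ are $\mathcal O(1/N)$. Integration by parts over any subinterval of $[\epsilon N,TN]$ therefore gives $\int g(y)(A-a_*V)\,dt=\mathcal O(N^{4/5})$.

By Eq. (17), the covariation rate of $V(y)$ and $V(y')$ is $(a_*^2/2N)\,\mathrm{Tr}[X(y)X(y')]+\mathcal O(N^{-7/6})$. The natural length variable is thus $s=a_*^2t/2N$, in agreement with Eq. (3).

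We describe the state by the entire function

$$
P(y)=\prod_j\frac{\cosh(y-x_j)}{\cosh x_j},\qquad \partial_y\ln P=V(y).
$$

It satisfies $|P(y)|\le P(\mathrm{Re}\,y)$ and $P(y+i\pi)=(-1)^NP(y)$. The function $P$ stays in a compact set of entire functions as long as $|V|+g$ is bounded.

In the variable $s$, the drifts and quadratic variation rates of $V(y)$ and $g(y)$ are $\mathcal O(1)$. Kolmogorov's criterion therefore makes $P_s$ tight on compact subintervals of $s>0$. The moment bounds let us pass to the limit in the martingale relations. Every limit point satisfies

$$
\begin{aligned}
dV(y)&=-V(y)\,g(y)\,ds+dM(y),\\
d\langle M(y),M(y')\rangle&=-\partial_y\partial_{y'}\big\{\coth(y-y')\,[V(y)-V(y')]\big\}\,ds .
\end{aligned} \tag{18}
$$

Here we used $\sum_j\tanh(y-x_j)\tanh(y'-x_j)=N-\coth(y-y')[V(y)-V(y')]$. Moreover, Eq. (11) implies the initial condition

$$
g\to\infty,\qquad V^2/g\to0\qquad\text{in probability as }s\to0. \tag{19}
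$$

**7.** Finally, we show that Eqs. (18) and (19) determine the law of $P_s$. The method is that of determinantal martingales [12]. Put $f(y)=1/\sinh y$ for even $N$ and $f(y)=\coth y$ for odd $N$. The function

$$
k(y,y')=\frac{P(y)}{P(y')\sinh(y-y')}-f(y-y')
$$

is entire in $y$ for real $y'$, and $k(y,y)=V(y)$. By Eq. (18), the drift of $P(y)/P(y')$ is this ratio times

$$
\tfrac12\big[V(y')^2-V(y)^2-g(y)-g(y')\big]+\coth(y-y')\,[V(y)-V(y')].
$$

Direct differentiation then shows that $k$ has the drift $\frac12(\partial_{y'}^2-\partial_y^2)k$. For a finite configuration,

$$
\frac{\partial k(y,y')}{\partial x_j}=-\frac{P(y)}{\cosh(y-x_j)}\cdot\frac{1}{P(y')\cosh(y'-x_j)}
$$

has rank one. The covariation of $k(y_1,y_1')$ and $k(y_2,y_2')$ is a limit of sums over $j$ of products of two such derivatives. It is therefore symmetric in $y_1',y_2'$, and drops out of Itô's formula for a determinant.

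These relations extend analytically to $y=i\omega$, after stopping when $|V|+g$ becomes large. Hence

$$
d_n=\det\big[k(i\omega_a,y_b')\big]_{a,b=1}^n
$$

has the drift $\frac12\Delta d_n$, where $\Delta$ is the Laplacian in the $2n$ real variables $\omega_a,y'_b$.

To take averages, fix $\epsilon>0$. Restrict to an event in the past $\mathcal F_\epsilon$ on which $|V|$ is bounded at time $\epsilon$. The quadratic variation rate of $V$ is at most $g$, so the drift of $e^{V^2/2}$ is at most $\frac12g(1-V^2)e^{V^2/2}\le g/2$. The average of $e^{V^2/2}$ is therefore bounded over all stopping times in $[\epsilon,s]$.

We also have $|P(i\omega)|\le1$, and $P(y')\ge e^{Vy'}$ by convexity of $\ln P$. Thus

$$
|k(i\omega,y')|\le\frac{e^{|Vy'|}+\cosh y'}{|\sinh(i\omega-y')|},
$$

and the singularities of this bound are integrable in the plane. After smearing with a compactly supported test function, the local martingale part of $d_n$ is a true martingale. The average of $d_n$ is then a weak solution of the heat equation, whose modulus has a bounded integral against a fixed Gaussian.

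Tychonoff's uniqueness theorem, applied after mollification, gives

$$
E[d_n(s)\,|\,\mathcal F_\epsilon]=\det\big[k^\epsilon(i\omega_a,y_b')\big],\qquad k^\epsilon=e^{(s-\epsilon)\Delta/2}\,k_\epsilon .
$$

Here $k_\epsilon$ is $k$ at time $\epsilon$, and the heat flow in $k^\epsilon$ acts on $(\omega,y')$. Expanding $\det(k+f)$ in minors, we obtain

$$
E\Big[\prod_{a=1}^n\frac{P_s(i\omega_a)}{P_s(y_a')}\,\Big|\,\mathcal F_\epsilon\Big]=\frac{\det\big[k^\epsilon(i\omega_a,y'_b)+f(i\omega_a-y_b')\big]}{\det\big[1/\sinh(i\omega_a-y_b')\big]} . \tag{20}
$$

Take the $\omega_a$ distinct and nonzero modulo $\pi$, and let all $y_b'\to0$. The left side tends to $E[\prod_aP_s(i\omega_a)|\mathcal F_\epsilon]$. On the right, the Vandermonde factor of the Cauchy determinant cancels against the antisymmetric numerator. What remains is a fixed polynomial in derivatives of $k^\epsilon$ at $y'=0$.

Now let $\epsilon\to0$. Since $g(y)\ge e^{-2|y|}g$, we have

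$$
\ln P_\epsilon(y')\ge-|Vy'|+c\,g\min(y'^2,|y'|).
$$

By Eq. (19), $1/P_\epsilon(y')$ tends to zero for $y'\neq0$, and is at most 2 for all $y'$ with probability tending to one. Dominated convergence shows that $k^\epsilon$ and its derivatives converge in probability to those of the deterministic kernel

$$
\mathcal K_s=-e^{s\Delta/2}f(i\omega-y').
$$

This determines all mixed moments of the variables $P_s(i\omega)$. They are bounded by one, and $P_s(-i\omega)$ is the complex conjugate of $P_s(i\omega)$. Their joint law is therefore determined, and so is that of the entire function $P_s$. Its zeros give the $x_j$, and $\partial_y^2\ln P_s$ gives $g(y)$.

Steps 3–7 apply equally to the isotropic process $a=\mathbf 1$, $S=Q$, $\theta=u^\circ=0$, whose $x_j$ obey Eq. (1) with $\eta=1$ [2]. The two processes thus have the same limit. It is the known one of Refs. [4,13].

It remains to restore $\bar\Lambda$. The limit just found does not depend on the path $\Lambda$, so $\bar\Lambda$ is asymptotically independent of it. Since $\nu_k\propto v(q_k)$, Eq. (5) shows that $\bar\Lambda$ is Gaussian, with limiting variance

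$$
\frac{t}{2N}\sum_j\sigma_j^2\,\frac{|\langle e^{ijq-i\vartheta}\rangle_q|^2}{\langle v\rangle_q^2}=\alpha s .
$$

This is the common shift in Eq. (1) with $\eta=1+\alpha N$. The moments of the conductance converge because of Eq. (12) and $g(y)\le e^{2|y|}g$. The main result is proved.

Does the shift have an observable effect? To see that it does, we compute the average conductance. For the isotropic process at finite $N$ we have $|V|\le N$, so that $Ek_s=e^{s\Delta/2}k_0$ without any stopping. This tends to $\mathcal K_s$, also after continuation to real $y$.

Expand $-f(y-y')=\sum_m(\mathrm{sgn}\,y'+\mathrm{sgn}\,m)\,e^{m(y-y')}$, where $m$ runs over the integers of parity opposite to $N$. The heat flow gives

$$
\mathcal K_s(y,y')=\sum_m e^{m(y-y')}\Big[\mathrm{erf}\Big(\frac{y'-ms}{\sqrt{2s}}\Big)+\mathrm{sgn}\,m\Big].
$$

Hence $Eg(y)\to\partial_y[\mathcal K_s(y,y)]=\sqrt{2/\pi s}\,\sum_me^{-(y-ms)^2/2s}$. Averaging over $y=-\bar\Lambda$, we find for the lattice wire

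$$
Eg=\sqrt{\frac{2}{\pi(1+\alpha)s}}\;\sum_m\exp\Big[-\frac{m^2s}{2(1+\alpha)}\Big]. \tag{21}
$$

For $\alpha=0$ this is the thick-wire result of Ref. [4].

For $s\ll1$, Eq. (21) gives Ohm's law $Eg\simeq1/s$ for every $\alpha$, which fixes the unit of length. For $s\gg1$ and even $N$, the average decays on the scale $s=2(1+\alpha)$. For odd $N$ it behaves as $[2/\pi(1+\alpha)s]^{1/2}$. Distributions with different $\alpha$ therefore cannot be mapped onto each other by any change of the length scale.

Equation (3) and the Cauchy–Schwarz inequality give $0\le\alpha\le1$. Since $\sum_jh_j\langle e^{ijq-i\vartheta}\rangle_q=\langle v\rangle_q>0$, one has $\alpha>0$ whenever all bonds of the lattice are disordered.

As an example, take the square lattice with $h(q)=1+\kappa e^{iq}$ and $0<\kappa<1$. It satisfies our assumptions, since $\vartheta=\kappa\sin q-\frac12\kappa^2\sin2q+\cdots$. Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of modulus $\kappa$. Then

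$$
\langle1/v\rangle_q=\frac2\pi\mathsf K,\qquad \langle v\rangle_q=\frac2\pi\big[2\mathsf E-(1-\kappa^2)\mathsf K\big].
$$

Moreover, $\langle e^{-i\vartheta}\rangle_q=\frac12\langle v+(1-\kappa^2)/v\rangle_q$, and $\langle e^{-i\vartheta}\rangle_q+\kappa\langle e^{iq-i\vartheta}\rangle_q=\langle v\rangle_q$. We obtain

$$
\lim_{N\to\infty}\frac\eta N=\frac{\sigma_0^2\,\mathsf E^2+\sigma_1^2\,\kappa^{-2}\big[\mathsf E-(1-\kappa^2)\mathsf K\big]^2}{\mathsf K\,\big[2\mathsf E-(1-\kappa^2)\mathsf K\big]}. \tag{22}
$$

This tends to $\sigma_0^2$ as $\kappa\to0$. Every value between 0 and 1 is thus realized with nearest-neighbor hopping and independent bonds.

We add two remarks. First, in Ref. [3] the parameter $\eta$ is tied to the diffusion of $\det m$, which suggests $\eta=0$ whenever $\det t_n=1$. This identification fails for unequal velocities. The determinant sees the plain average of the $\Lambda_k$, whereas the conducting channels see the velocity-weighted average $\bar\Lambda$. For the square lattice with $\sigma_0=0$, one has $\det t_n=1+O(e^{-cN})$, and yet Eq. (22) is strictly positive.

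Second, the scope of the derivation should be kept in mind. It covers the chiral unitary class, circular bond disorder, and the tube geometry, with $w\to0$ taken before $N\to\infty$. We do not claim that Eq. (1) holds for the lattice at finite $N$. The random flux model of Ref. [4], whose disorder is not circular, is not covered, and neither are the time-reversal invariant classes.

In summary, we have derived the thick-wire conductance distribution of a random-hopping lattice from its Schrödinger equation, and computed both parameters of the chiral scaling equation. The second parameter grows linearly with the number of channels. The nonuniversality found in Ref. [3] for a few coupled chains therefore persists in arbitrarily thick wires.

---

[1] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).

[2] P. W. Brouwer, C. Mudry, B. D. Simons, and A. Altland, Phys. Rev. Lett. **81**, 862 (1998).

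[3] P. W. Brouwer, C. Mudry, and A. Furusaki, Nucl. Phys. B **565**, 653 (2000).

[4] C. Mudry, P. W. Brouwer, and A. Furusaki, Phys. Rev. B **59**, 13221 (1999).

[5] A. Altland and R. Merkt, Nucl. Phys. B **607**, 511 (2001).

[6] Z. Xiao, T. Ohtsuki, and K. Kawabata, arXiv:2408.16974.

[7] S. Bachmann, M. Butz, and W. De Roeck, J. Stat. Phys. **148**, 164 (2012). For the weak-disorder limit, see also B. Valkó and B. Virág, Trans. Amer. Math. Soc. **366**, 3709 (2014).

[8] P. Ghosal and G. Remy, arXiv:2611.15085.

[9] T. G. Kurtz and P. Protter, Ann. Probab. **19**, 1035 (1991).

[10] For its use in Dyson Brownian motion, see J. Huang and B. Landon, Probab. Theory Relat. Fields **175**, 209 (2019).

[11] S. Chandrasekhar, *Radiative Transfer* (Dover, New York, 1960).

[12] M. Katori, Stochastic Process. Appl. **124**, 3724 (2014).

[13] K. Johansson, Commun. Math. Phys. **252**, 111 (2004); G. Akemann, Z. Burda, and M. Kieburg, EPL **126**, 40001 (2019).
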